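\documentclass[leqno,11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\De}{\Delta_{\mathfrak{e}}}
\newcommand{\Dg}{\Delta_{\mathfrak{g}}}
\newcommand{\uD}{\underline{\Delta}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
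\newcommand{\cG}{\mathcal{G}}

\title[$H^{\infty}$-calculus on manifolds with edges]{Bounded $H^{\infty}$-calculus for the Laplacian on manifolds with edges: the optimal range of weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Laplacian on a compact manifold with an edge of codimension $\nu$ has a Mihlin calculus, and hence a bounded $H^{\infty}$-calculus on arbitrarily small sectors, in weighted Sobolev spaces of all real orders and all weights $|\gamma|<\nu/2$. No product structure and no condition on the spectra of the cross sections are required. For $\nu\geq2$ and any other weight, every closed realization has empty resolvent set. In the product setting of Roidos we determine the domain in the whole range, and we find the exact set of weights for which his domain yields a sectorial operator. The proofs rest on Calder\'on-Zygmund estimates for iterated commutators of spectral multipliers with vector fields. We apply the results to the porous medium equation.
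\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $n,\nu\in\mathbb{N}$ and put $N=n+\nu$. Take a closed connected Riemannian manifold $\mathbb{V}=(\cV,\mathfrak{m})$ of dimension $n$ and a compact connected manifold $\cB$ of dimension $\nu$ with boundary $\cY\neq\emptyset$. Let $\mathfrak{g}(z)$, $z\in\cV$, be a smooth family of metrics on the interior $\cB^{\circ}$ which, on a collar $[0,1)\times\cY$, have the form
$$
\mathfrak{g}(z)=dx^{2}+x^{2}\mathfrak{h}(z,x),
$$
with metrics $\mathfrak{h}(z,x)$ on $\cY$ that are smooth up to $x=0$. We call $\mathbb{F}=(\cF,\mathfrak{e})=(\cV\times\cB,\mathfrak{m}+\mathfrak{g})$ a {\em product edge manifold}. Its Laplacian splits as
\begin{equation}\label{split}
\De=\Dg+Q,
\end{equation}
where $\Dg$ acts on each fibre $\{z\}\times\cB$ as $\Delta_{\mathfrak{g}(z)}$, and $Q$ is a second order operator with coefficients in $C^{\infty}(\cF)$ that differentiates only along $\cV$.

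Extend $x$ to a smooth function that is positive in the interior, and fix a cut-off function $\omega=\omega(x)$ that is supported in the collar and equals one near the boundary. A {\em $b$-vector field} is a smooth vector field tangent to the boundary. For $p\in(1,\infty)$ and $\gamma\in\R$ put
\begin{equation}\label{weight}
\cH_{p}^{0,\gamma}=L^{p}\big(\cB,x^{p(\frac{\nu}{2}-\gamma)-\nu}\vol\big),
\end{equation}
where $\vol$ is the volume of any of the metrics $\mathfrak{g}(z)$. For $s\in\mathbb{N}$, the {\em Mellin-Sobolev space} $\cH_{p}^{s,\gamma}$ consists of the functions that stay in $\cH_{p}^{0,\gamma}$ under at most $s$ $b$-vector fields. The other real orders are obtained by duality and complex interpolation. Thus $\omega x^{\beta}\in\cH_{p}^{s,\gamma}$ if and only if $\beta>\gamma-\nu/2$. Let $\C_{\omega}$ be the span of the restrictions of $\omega$ to the components of the collar. For $q\in(1,\infty)$ and $r,s,\gamma\in\R$ we set
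\begin{gather*}
\cK_{p}^{s,\gamma}=\cH_{p}^{s+2,\gamma+2}+\C_{\omega},\\
X_{\gamma}^{r,s}=H_{q}^{r}(\mathbb{V};\cH_{p}^{s,\gamma}),\qquad \cD_{\gamma}^{r,s}=X_{\gamma}^{r+2,s}\cap H_{q}^{r}(\mathbb{V};\cK_{p}^{s,\gamma}),
\end{gather*}
where $H_{q}^{r}$ is the Bessel potential space. If $\nu\geq2$, the greatest nonzero eigenvalue of $\Delta_{\mathfrak{h}(z,0)}$ is continuous in $z$, by the min-max principle. Let $\lambda_{1}<0$ be its maximum, and define
\begin{equation}\label{good}
\gamma_{1}=-1+\sqrt{\Big(\frac{\nu-2}{2}\Big)^{2}-\lambda_{1}},\qquad
\cG=\Big(-\frac{\nu}{2},\min\Big\{\gamma_{1},\frac{\nu}{2}\Big\}\Big)\setminus\Big\{\frac{\nu-4}{2}\Big\},
\end{equation}
with $\gamma_{1}=\infty$ if $\nu=1$. The set $\cG$ contains weights arbitrarily close to $-\nu/2$.

We measure angles as in \cite{Ro}. Let $\theta\in[0,\pi)$. An invertible sectorial operator $A$ belongs to $\mathcal{R}(\theta)$ if $\{\lambda(A+\lambda)^{-1}\,|\,|\arg\lambda|\leq\theta\}$ is $R$-bounded. It belongs to $\cH^{\infty}(\theta)$, respectively $\mathcal{RH}^{\infty}(\theta)$, if it has a bounded, respectively $R$-bounded, $H^{\infty}$-calculus on the sector $|\arg\lambda|<\pi-\theta$. The main result of Roidos \cite[Theorem 1.1]{Ro} concerns $\De$ with domain $\cD_{\gamma}^{r,s}$ in $X_{\gamma}^{r,s}$, where
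\begin{equation}\label{old}
r,s\geq0,\qquad \frac{\nu-4}{2}<\gamma<\min\Big\{\gamma_{1},\frac{\nu}{2}\Big\}.
\end{equation}
It states that for each $\theta$ there is a $c>0$ with $c-\De\in\mathcal{R}(\theta)$.

A {\em closed realization} of $\De$ in a space of distributions on $\cF^{\circ}$ is a closed operator that acts as $\De$ and whose domain contains $C_{c}^{\infty}=C_{c}^{\infty}(\cF^{\circ})$. Let $L\geq0$ be the self-adjoint operator in $L^{2}(\mathbb{F})$ of the form $\int|du|^{2}\,\vol$ on $H^{1}=\{u\in L^{2}\,|\,du\in L^{2}\}$. It is the Friedrichs extension of $-\De$ if $\nu\geq2$, and the Neumann extension if $\nu=1$. Let $\mathcal{S}^{0}$ be the Fr\'echet space of all $f\in C^{\infty}([0,\infty))$ such that
$$
|f|_{K}=\max_{j\leq K}\,\sup_{\lambda\geq0}\,(1+\lambda)^{j}|f^{(j)}(\lambda)|<\infty\quad\text{for all }K\in\mathbb{N}_{0}.
$$

\begin{theorem}[Functional calculus for the edge Laplacian]\label{main}
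Let $\mathbb{F}$ be a product edge manifold, $p,q\in(1,\infty)$, $r,s\in\R$, $|\gamma|<\nu/2$ and $X=X_{\gamma}^{r,s}$.\\
{\bf (i)} There are $C$ and $K$ such that, for all $f\in\mathcal{S}^{0}$, the operator $f(L)$ extends from $C_{c}^{\infty}$ to $X$ with $\|f(L)\|_{\mathcal{L}(X)}\leq C|f|_{K}$. The extensions of $(\lambda+L)^{-1}$, $\lambda\notin(-\infty,0]$, form the resolvent of a closed realization $\uD$ of $\De$, and
$$
c-\uD\in\mathcal{RH}^{\infty}(\theta)\cap\mathcal{R}(\theta)\quad\text{for all }c>0\text{ and all }\theta\in[0,\pi).
$$
In particular, $-\uD$ has maximal $L^{d}$-regularity for all $d\in(1,\infty)$.\\
{\bf (ii)} For any $\gamma_{0}\in\cG$ with $\gamma_{0}\leq\gamma$, the domain of $\uD$ is
\begin{equation}\label{domain}
\cD(\uD)=\big\{u\in X_{\gamma}^{r+2,s}\cap H_{q}^{r}(\mathbb{V};\cK_{p}^{s,\gamma_{0}})\,\big|\,\Dg u\in X_{\gamma}^{r,s}\big\}.
\end{equation}
If $\gamma\in\cG$, then $\cD(\uD)=\cD_{\gamma}^{r,s}$.
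\end{theorem}

Neither of the two ranges of weights can be enlarged.

\begin{theorem}[Optimality]\label{sharp}
Let $\mathbb{F}$ be a product edge manifold, $p,q\in(1,\infty)$ and $r,s,\gamma\in\R$.\\
{\bf (i)} If $\nu\geq2$ and $|\gamma|\geq\nu/2$, then every closed realization of $\De$ in $X_{\gamma}^{r,s}$ has empty resolvent set.\\
{\bf (ii)} If $\nu\geq1$ and $\gamma\notin\cG$, then $\lambda-\De:\cD_{\gamma}^{r,s}\to X_{\gamma}^{r,s}$ is not bijective for any $\lambda\in\C$.
\end{theorem}

So for $\nu\geq2$ the weights that admit maximal regularity are exactly those with $|\gamma|<\nu/2$, whatever the geometry. They include the unweighted space $L^{p}(\mathbb{F})$ for every $p$, which corresponds to $\gamma=\nu/2-\nu/p$. The eigenvalue $\lambda_{1}$ only decides whether the domain has the simple form $\cD_{\gamma}^{r,s}$. By \eqref{domain}, the two terms of \eqref{split} are controlled separately even for $\gamma\geq\gamma_{1}$, where the domains of the cone Laplacians $\Delta_{\mathfrak{g}(z)}$ may vary with $z$.

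For $\nu=1$, Theorem \ref{sharp} (ii) shows that the weights $\gamma\in(-3/2,-1/2]$ have to be removed from \eqref{old}. Indeed, for $\gamma<-1/2$ the space $\cD_{\gamma}^{r,s}$ imposes no boundary condition. The restriction $\nu\geq2$ in part (i) is needed because the Dirichlet Laplacian admits further weights, see \cite{LV}.

The product structure is not essential. Let $\cF$ be any compact connected $N$-manifold whose boundary is a fibre bundle over a closed $n$-manifold $\cV$, with closed fibre $\cY$. Fix a collar $[0,1)\times\partial\cF$, and write $(z,x,y)$ for coordinates in a local trivialization. Let $\mathfrak{e}$ be a metric on $\cF^{\circ}$ whose matrix in the coframe $dz,dx,x\,dy$ is smooth and positive definite up to $x=0$. We then call $\mathbb{F}=(\cF,\mathfrak{e})$ an {\em edge manifold}, and we define $L$ as before. The metric is {\em standard} if at $x=0$ this matrix is that of $\mathfrak{m}+dx^{2}+x^{2}\mathfrak{h}(z,0)$, for a metric $\mathfrak{m}$ on $\cV$ and metrics $\mathfrak{h}(z,0)$ on the fibres. In that case $\cG$ is again defined by \eqref{good}.

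Starting from \eqref{weight}, with $\cF$ in place of $\cB$, we get two scales. The scale $\cH_{p,b}^{s,\gamma}(\mathbb{F})$ is built from all $b$-vector fields. The scale $\cH_{p,e}^{s,\gamma}(\mathbb{F})$ is built from those tangent to the fibres of $\partial\cF$, as in \cite{Ma}. Let $\{\varphi_{j}\}$ be a finite partition of unity on $\cV$ subordinate to trivializing charts. We view $\varphi_{j}\omega u$ as a function on $\R^{n}\times\cB$, where $\cB=[0,3]\times\cY$.

\begin{theorem}[General edges]\label{general}
Let $\mathbb{F}$ be an edge manifold, $p\in(1,\infty)$ and $s\in\R$.\\
{\bf (i)} Theorem \ref{main} {\em (i)} and Theorem \ref{sharp} {\em (i)} hold in the spaces $\cH_{p,b}^{s,\gamma}(\mathbb{F})$ and $\cH_{p,e}^{s,\gamma}(\mathbb{F})$.\\
{\bf (ii)} Let $X=\cH_{p,b}^{k,\gamma}(\mathbb{F})$ with $k\in\mathbb{N}_{0}$ and $|\gamma|<\nu/2$. Then $\cD(\uD)\hookrightarrow\cH_{p,b}^{k+2,\gamma}(\mathbb{F})$. If $\mathfrak{e}$ is standard and $\gamma\geq\gamma_{0}\in\cG$, then $\cD(\uD)$ consists of all $u\in\cH_{p,b}^{k+2,\gamma}(\mathbb{F})$ with $\De u\in X$ and
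$$
\varphi_{j}\omega u\in\bigcap_{r=0}^{k}H_{p}^{r}(\R^{n};\cK_{p}^{k-r,\gamma_{0}})\quad\text{for all }j.
$$
When $\gamma_{0}=\gamma$, the condition $\De u\in X$ is automatic.
\end{theorem}

These results come from a commutator theorem that does not refer to the shape of the singularities. Let $(M,g)$ be a connected Riemannian manifold of dimension $N\geq2$ whose metric completion $(\overline{M},\dist)$ is compact. We call $M$ {\em admissible} if Lipschitz functions are dense in $H^{1}(M)$ and there is a $\Lambda\geq1$ such that
\begin{equation}\label{adm}
\Lambda^{-1}\rho^{N}\leq\vol(B_{\rho})\leq\Lambda\rho^{N},\qquad \|u-u_{\rho}\|_{L^{2}(B_{\rho})}\leq\Lambda\rho\|du\|_{L^{2}(B_{\Lambda\rho})}
\end{equation}
for all balls $B_{\rho}=B(w,\rho)$ of $\overline{M}$ with $\rho\leq1$ and all $u\in H^{1}(M)$. Here $u_{\rho}$ is the mean of $u$ over $B_{\rho}$.

Let $\cW$ be a Lie algebra of complete smooth real vector fields on $M$, and let $\varrho\in L^{\infty}(M)$ be bounded below by a positive constant. Writing $\mathsf{L}_{V}$ for the Lie derivative, we assume that
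\begin{equation}\label{lie}
|V_{1}|_{g},\quad |\mathsf{L}_{V_{1}}\cdots\mathsf{L}_{V_{k}}g|_{g},\quad V_{1}\cdots V_{k}\varrho\ \in L^{\infty}(M)\qquad\text{for all }V_{1},\dots,V_{k}\in\cW.
\end{equation}
Let $L=-\varrho^{-1}\Delta_{g}$ be the self-adjoint operator in $L^{2}(M,\mu)$, $\mu=\varrho\,\vol$, of the form $\int|du|^{2}\,\vol$ on $H^{1}(M)$. For a possibly empty sequence $\alpha=(V_{1},\dots,V_{k})$ in $\cW$ and $T:C_{c}^{\infty}(M)\to\cD'(M)$, put $\ad^{\alpha}T=[V_{1},[\dots[V_{k},T]\dots]]$.

\begin{theorem}\label{abstract}
Let $M$ be admissible, assume \eqref{lie} and fix $\alpha$.\\
{\bf (i)} Let $T$ be one of the operators
$$
f(L),\qquad W_{1}(1+L)^{-1},\qquad W_{1}W_{2}(1+L)^{-1},
$$
where $f\in\mathcal{S}^{0}$ and $W_{1},W_{2}\in\cW$. Then $\ad^{\alpha}T$ is bounded on $L^{2}(M,\mathsf{v}\mu)$ for every Muckenhoupt weight $\mathsf{v}\in A_{2}(\overline{M})$. The bound is uniform when the $A_{2}$-constant of $\mathsf{v}$ stays bounded and $f$ stays in a bounded subset of $\mathcal{S}^{0}$.\\
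{\bf (ii)} If $p\in(1,\infty)$, $2\sigma>N/p$ and $(1+\lambda)^{\sigma}f\in\mathcal{S}^{0}$, then $\ad^{\alpha}f(L)$ is bounded from $L^{p}(M)$ to $C(\overline{M})$.
\end{theorem}

For $T=f(L)$ and empty $\alpha$, this is a known consequence of Gaussian heat kernel bounds, see Duong, Sikora and Yan \cite{DSY}. Hence the calculus in the spaces of order zero follows from known results. What is new in Theorem \ref{abstract} is the estimate for the commutators, which gives all other orders, and the estimate for $W_{1}W_{2}(1+L)^{-1}$, which gives the domain. In the proof we use Auscher's passage from De Giorgi estimates to kernel bounds through Morrey spaces \cite{Au}, and we treat commutators by conjugation with flows, as in \cite{ABG}. Commuting with $b$-vector fields is a familiar device in edge analysis, see \cite{Ma} and \cite{MVW}.

For isolated conical singularities, the bounded $H^{\infty}$-calculus is due to Schrohe and Seiler \cite{SS}. Euclidean cones and wedges are treated by Pr\"uss and Simonett \cite{PS}, and by Cioica-Licht, Lorist and Werner \cite{CLW}. The latter also extrapolate from $L^{2}$ first and identify the domain afterwards. In these wedges the cross section does not vary along the edge. For the half-space, which corresponds to $\nu=1$, see Lindemulder, Lorist, Roodenburg and Veraar \cite{LLRV} and Roodenburg \cite{Rd}. Krainer and Mendoza \cite{KM} describe the $L^{2}$ Friedrichs domain of general second order wedge operators, provided that the indicial roots avoid three critical lines. Our results concern only the scalar Laplacian, but they allow the indicial roots to cross the weight line.

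As an application we consider the {\em porous medium equation}
\begin{equation}\label{pme}
u'-\De u^{m}=f(u,t),\quad t\in(0,T),\qquad u(0)=u_{0},
\end{equation}
where $m>0$ and $f:(0,\infty)\times[0,\infty)\to\R$ is locally Lipschitz. Let $\overline{\mathbb{F}}$ be the metric completion of $(\cF^{\circ},\mathfrak{e})$.

\begin{theorem}\label{pmethm}
Let $\mathbb{F}$ be an edge manifold, and let $p\in[2,\infty)$ and $d\in(1,\infty)$ satisfy $N/p+2/d<2$. Let $X_{1}$ be the domain of $\uD$ in $X_{0}=L^{p}(\mathbb{F})$. Assume that $\inf u_{0}>0$ and $u_{0}^{m}\in(X_{1},X_{0})_{1/d,d}$. Then, for some $T>0$, problem \eqref{pme} has a unique positive solution $u\in C([0,T]\times\overline{\mathbb{F}})$ with
$$
u^{m}\in H_{d}^{1}(0,T;X_{0})\cap L^{d}(0,T;X_{1}).
$$
If $f=0$, this holds for every $T>0$. Every positive H\"older continuous function $u_{0}$ on $\overline{\mathbb{F}}$ satisfies the assumptions for suitable $p$ and $d$.
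\end{theorem}

In \cite[Theorem 1.3]{Ro}, short time solutions are obtained on product edge manifolds under the condition $-\lambda_{1}>\nu-1$ (if $\nu>1$). That theorem also covers spaces of higher order, which we do not consider for the nonlinear problem.

Section 2 contains the proof of Theorem \ref{abstract}. Section 3 collects what we need about the geometry, the function spaces and the cone Laplacians. Theorems \ref{main}, \ref{sharp} and \ref{general} are proved in Section 4, and Theorem \ref{pmethm} in Section 5.

\section{Functional calculus and commutators on singular spaces}

We keep the assumptions of Theorem \ref{abstract}. Let
$$
\mathbf{H}=L^{2}(M,\mu)\oplus L^{2}(M,\vol;T^{\ast}M\otimes\C).
$$
We identify $L^{2}=L^{2}(M,\mu)$ with the first summand, denote the projection onto it by $\Pi$, and extend operators on $L^{2}$ by zero. For $t\in(0,1]$ put $D_{t}u=(u,t\,du)$, and let $P_{t}$ be the orthogonal projection onto the closed subspace $D_{t}H^{1}$. With $\iota_{W}(F_{0},F_{1})=(F_{1}(W),0)$ we have
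\begin{equation}\label{basic}
R_{t}:=(1+t^{2}L)^{-1}=\Pi P_{t}\Pi,\qquad tW\Pi P_{t}=\iota_{W}P_{t},\quad W\in\cW.
\end{equation}
All constants in this section are independent of $t$. We use two known theorems.

{\em The De Giorgi-Moser estimate.} The form $\int|du|^{2}\,\vol$ is a strongly local regular Dirichlet form on $\overline{M}$ with intrinsic distance $\dist$. By \eqref{adm} it satisfies volume doubling and the Poincar\'e inequality. Let $H_{0}^{1}(B_{R})$ be the closure in $H^{1}$ of the Lipschitz functions with compact support in the ball $B_{R}\subset\overline{M}$. By \cite{BM} or \cite{St}, there are $\varepsilon_{0},\rho_{0}\in(0,1)$ with the following property. If $R\leq\rho_{0}$, $h\in H^{1}$ and $\langle dh,dv\rangle=0$ for all $v\in H_{0}^{1}(B_{R})$, then
$$
\mathrm{osc}_{B_{\rho}}h\leq C(\rho/R)^{\varepsilon_{0}}R^{-N/2}\|h-h_{R}\|_{L^{2}(B_{R})},\quad\rho\leq R/4.
$$
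Together with the Caccioppoli inequality and \eqref{adm}, this gives
\begin{equation}\label{degiorgi}
\|dh\|_{L^{2}(B_{\rho})}\leq C(\rho/R)^{\frac{N}{2}-1+\varepsilon_{0}}\|dh\|_{L^{2}(B_{R})},\quad\rho\leq R\leq\rho_{0}.
\end{equation}
After decreasing $\rho_{0}$, we also have $\|v\|_{L^{2}}\leq CR\|dv\|_{L^{2}}$ on $H_{0}^{1}(B_{R})$. To see this, apply \eqref{adm} on a ball of comparable radius and at least twice the volume.

{\em The $T(1)$ theorem.} A kernel $k$ on $\overline{M}\times\overline{M}$ is {\em standard} if, for some $\epsilon>0$, both $k$ and its transpose satisfy
$$
|k(w,w')|\leq\frac{C}{\dist(w,w')^{N}},\qquad|k(w,w')-k(\tilde{w},w')|\leq\frac{C\,\dist(w,\tilde{w})^{\epsilon}}{\dist(w,w')^{N+\epsilon}},
$$
the latter for $2\dist(w,\tilde{w})\leq\dist(w,w')$. Let $T$ be an integral operator with a bounded standard kernel. Its norm on $L^{2}$ is controlled by the constants above, the $\mathrm{BMO}$ norms of $T1$ and $T^{\ast}1$, and the constant in the {\em weak boundedness property}
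$$
|\langle T\phi_{1},\phi_{2}\rangle|\leq C\mu(B_{\rho}).
$$
Here the $\phi_{i}$ are supported in $B_{\rho}$ and satisfy $\|\phi_{i}\|_{\infty}+\rho^{\epsilon}[\phi_{i}]_{\epsilon}\leq1$, where $[\cdot]_{\epsilon}$ is the H\"older seminorm. See \cite{DJS}, and \cite{AH} for arbitrary spaces of homogeneous type. In turn, the kernel constants and the $L^{2}$ norm control the norm of $T:L^{\infty}\to\mathrm{BMO}$. Together with the $A_{2}$-constant of $\mathsf{v}$, they also control the norm on $L^{2}(\mathsf{v}\mu)$, see \cite{AV}.

Fix $\varepsilon\in(0,\varepsilon_{0})$ and put $\kappa_{\ast}=N-2+2\varepsilon<N$. We use the Morrey and H\"older norms at scale $t$,
$$
\|F\|_{\kappa,t}=\sup_{w\in\overline{M},\,\rho>0}\max\{1,t/\rho\}^{\kappa/2}\|F\|_{L^{2}(B(w,\rho))},\qquad\|u\|_{C_{t}}=\|u\|_{\infty}+t^{\varepsilon}[u]_{\varepsilon}.
$$
The first one increases with $\kappa$, and for $\kappa=0$ it is the norm of $\mathbf{H}$.

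\begin{lemma}\label{morrey}
Let $0\leq\kappa\leq\kappa_{\ast}$ and $\kappa'=\min\{\kappa+2,\kappa_{\ast}\}$. Then
$$
\|P_{t}F\|_{\kappa,t}+\|\Pi P_{t}F\|_{\kappa',t}\leq C\|F\|_{\kappa,t},\qquad\|\Pi P_{t}F\|_{C_{t}}\leq Ct^{-N/2}\|F\|_{\kappa_{\ast},t}.
$$
\end{lemma}
\begin{proof}
Suppose that $\|D_{t}u\|_{\kappa,t}\leq1$. Then $|u_{t}|\leq Ct^{-N/2}$, and for $\rho\leq t$ we get from \eqref{adm}
$$
\|u-u_{\rho}\|_{L^{2}(B_{\rho})}\leq C(\rho/t)^{\frac{\kappa+2}{2}},\qquad|u_{\rho}-u_{\rho/2}|\leq Ct^{-N/2}(\rho/t)^{\frac{\kappa+2-N}{2}}.
$$
Since $\kappa'\leq\kappa+2$ and $\kappa'<N$, summation over dyadic radii gives $|u_{\rho}|\leq Ct^{-N/2}(\rho/t)^{(\kappa'-N)/2}$. Hence $\|u\|_{\kappa',t}\leq C$. If $\kappa=\kappa_{\ast}$, the last exponent in the display is $\varepsilon$, and Campanato's criterion gives $\|u\|_{C_{t}}\leq Ct^{-N/2}$.

It therefore remains to bound $P_{t}$ in the norm $\|\cdot\|_{\kappa,t}$. This is clear for $\kappa=0$, so by induction we may assume it for $\max\{\kappa-2,0\}$. Let $\|F\|_{\kappa,t}\leq1$ and $P_{t}F=D_{t}u$. The first part of the proof gives $\|u\|_{\kappa,t}\leq C$. For $R\leq\rho_{0}t$ write $u=h+v$, with $v\in H_{0}^{1}(B_{R})$ and $h$ as in \eqref{degiorgi}. Since $F-D_{t}u$ is orthogonal to $D_{t}v$,
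$$
t^{2}\|dv\|_{L^{2}}^{2}=t^{2}\langle du,dv\rangle=\langle F_{0}-u,v\rangle+t\langle F_{1},dv\rangle.
$$
Thus $t\|dv\|_{L^{2}}\leq C(R/t)^{\kappa/2}$. By \eqref{degiorgi}, the function $\Phi(\rho)=t\|du\|_{L^{2}(B_{\rho})}$ satisfies
$$
\Phi(\rho)\leq C(\rho/R)^{\frac{N}{2}-1+\varepsilon_{0}}\Phi(R)+C(R/t)^{\kappa/2},\quad\rho\leq R\leq\rho_{0}t.
$$
We have $\Phi\leq1$ and $\kappa/2<N/2-1+\varepsilon_{0}$. Iteration with a fixed small ratio $\rho/R$, see \cite[Chapter III, Lemma 2.1]{Gi}, gives $\Phi(\rho)\leq C(\rho/t)^{\kappa/2}$.
\end{proof}

Let $V\in\cW$, and let $U_{\tau}$ be the pull-back of functions and forms by the flow of $V$. By \eqref{lie}, the flow distorts $g$ by a factor of at most $e^{C|\tau|}$. So $U_{\tau}$ is a strongly continuous group on $\mathbf{H}$ that commutes with $\Pi$ and preserves $D_{t}H^{1}$. For $T\in\mathcal{L}(\mathbf{H})$ we put
$$
\ad_{V}T=\frac{d}{d\tau}\Big|_{\tau=0}U_{\tau}TU_{-\tau},
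$$
provided the derivative exists in operator norm. This operation obeys the Leibniz rule. If $T$ acts on $L^{2}$ and $u\in H^{1}$, then $(\ad_{V}T)u=VTu-TVu$, so the notation agrees with that of the introduction.

Let $\mathfrak{B}$ be the algebra of bounded endomorphisms of the bundle $\C\oplus(T^{\ast}M\otimes\C)$ whose iterated Lie derivatives along $\cW$ are all bounded. By Taylor's formula, $\ad_{V}a=\mathsf{L}_{V}a$ for $a\in\mathfrak{B}$. We have $\iota_{W}\in\mathfrak{B}$, because $\mathsf{L}_{V}\iota_{W}=\iota_{[V,W]}$.

The operator $a_{\tau}=U_{-\tau}^{\ast}U_{-\tau}$ is the bundle endomorphism that represents the inner product defined by the pull-backs of $g$ and $\varrho$. By \eqref{lie}, $a_{\tau}=I+\tau a_{V}+O(\tau^{2})$ with $a_{V}\in\mathfrak{B}$. The endomorphism $a_{V}$ is block diagonal, and its first block is $b_{V}=\mathrm{div}_{\mu}V$. From $U_{-\tau}^{\ast}=a_{\tau}U_{\tau}$ we get $(U_{\tau}TU_{-\tau})^{\ast}=a_{\tau}U_{\tau}T^{\ast}U_{-\tau}a_{\tau}^{-1}$, and so
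\begin{equation}\label{adjoint}
(\ad_{V}T)^{\ast}=\ad_{V}(T^{\ast})+[a_{V},T^{\ast}].
\end{equation}

We also commute with functions. Below, $\chi$ is any real Lipschitz function with $t|d\chi|\leq1$, and $\ad_{\chi}T=[\chi,T]$.

\begin{definition}
A family $T_{t}\in\mathcal{L}(\mathbf{H})$, with $t$ in a subset of $(0,1]$, is {\em tame} if for all $\alpha$ and $\ell\geq0$ the operators $\ad_{\chi}^{\ell}\ad^{\alpha}T_{t}$ exist and are bounded uniformly in $t$ and $\chi$. A tame family $S_{t}$ on $L^{2}$ is {\em smoothing} if, in addition,
$$
\|(\ad_{\chi}^{\ell}\ad^{\alpha}S_{t})u\|_{C_{t}}\leq C_{\alpha,\ell}\,t^{-N/2}\|u\|_{L^{2}}\quad\text{for all }\alpha\text{ and }\ell.
$$
If a family depends on further parameters, the bounds are required to be uniform in them.
\end{definition}

By the Leibniz rule and \eqref{adjoint}, the tame families form an algebra that contains $\mathfrak{B}$ and is stable under $\ad_{V}$ and under adjoints. The smoothing families are stable under $\ad_{V}$ and under right multiplication by tame families on $L^{2}$.

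\begin{lemma}\label{tame}
Let $W_{1},W_{2}\in\cW$.\\
{\bf (i)} The family $P_{t}$ is tame. So is $h(R_{t})$, for $h$ in a bounded subset of $C_{c}^{\infty}(\R)$.\\
{\bf (ii)} The families $R_{t}^{N}$, $tW_{1}R_{t}^{N+1}$ and $t^{2}W_{1}W_{2}R_{t}^{N+2}$ are smoothing.\\
{\bf (iii)} The operators $W_{1}R_{1}$ and $W_{1}W_{2}R_{1}$ are tame, with $t=1$.
\end{lemma}
\begin{proof}
{\bf (i)} Write $P=P_{t}$. The operator $P^{\tau}=U_{\tau}PU_{-\tau}$ is a projection onto the range of $P$. Since $U_{-\tau}$ preserves this range, we have $PU_{-\tau}^{\ast}(I-P)=0$, that is, $Pa_{\tau}(I-P^{\tau})=0$. Hence $P^{\tau}=(Pa_{\tau}P+I-P)^{-1}Pa_{\tau}$, and differentiation gives
\begin{equation}\label{adV}
\ad_{V}P=Pa_{V}(I-P).
\end{equation}
Next put $e_{\chi}(F_{0},F_{1})=(0,tF_{0}\,d\chi)$. Then $(\chi+e_{\chi})D_{t}u=D_{t}(\chi u)$, so $(I-P)\chi P=-(I-P)e_{\chi}P$. This identity and its adjoint give
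\begin{equation}\label{adchi}
\ad_{\chi}P=Pe_{\chi}^{\ast}(I-P)-(I-P)e_{\chi}P.
\end{equation}
Call a product of factors $P$ and of uniformly bounded bundle endomorphisms a {\em word}. By \eqref{adV}, $\ad^{\alpha}P$ is a finite sum of words whose endomorphisms lie in $\mathfrak{B}$. The function $\chi$ commutes with all bundle endomorphisms. So by \eqref{adchi}, $\ad_{\chi}^{\ell}\ad^{\alpha}P$ is also a finite sum of words. Thus $P_{t}$ and $R_{t}$ are tame.

For $\partial=\ad_{V}$ or $\partial=\ad_{\chi}$, Duhamel's formula gives
$$
\partial e^{i\xi R_{t}}=i\xi\int_{0}^{1}e^{i\vartheta\xi R_{t}}(\partial R_{t})e^{i(1-\vartheta)\xi R_{t}}\,d\vartheta,\quad\xi\in\R.
$$
As $R_{t}$ is self-adjoint, each iterated commutator of $e^{i\xi R_{t}}$ grows at most polynomially in $\xi$. The claim for $h(R_{t})$ follows by Fourier inversion.

{\bf (ii)} We have $\Pi e_{\chi}=0$. By \eqref{adV} and \eqref{adchi}, every $\ad_{\chi}^{\ell}\ad^{\alpha}(\Pi P)$ is therefore a sum of words that begin with $\Pi P$. Hence $\ad_{\chi}^{\ell}\ad^{\alpha}R_{t}^{N}$ is a sum of products of $N$ such words. By Lemma \ref{morrey}, words are bounded in each norm $\|\cdot\|_{\kappa,t}$ with $\kappa\leq\kappa_{\ast}$, and each factor $\Pi P$ raises $\kappa$ by $2$ until $\kappa_{\ast}$ is reached. Since $2(N-1)\geq\kappa_{\ast}$, the leftmost factor $\Pi P$ gives the bound in $\|\cdot\|_{C_{t}}$. So $R_{t}^{N}$ is smoothing.

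If $S_{t}$ is smoothing, then by \eqref{basic} so is
$$
tWS_{t}R_{t}=S_{t}\,\iota_{W}P_{t}\Pi+t(\ad_{W}S_{t})R_{t}.
$$
We apply this twice.

{\bf (iii)} The claim for $W_{1}R_{1}$ follows from \eqref{basic}. Integration by parts shows that $R_{1}W_{2}=-\Pi P_{1}(\iota_{W_{2}}^{\ast}+b_{W_{2}})\Pi$ on $C_{c}^{\infty}(M)$. Adding $\ad_{W_{2}}R_{1}$ and using \eqref{adV}, we get $W_{2}R_{1}=\Pi P_{1}T$ with $T$ tame. Hence $W_{1}W_{2}R_{1}=\iota_{W_{1}}P_{1}T$ is tame.
\end{proof}

Since $b_{V}$ need not be continuous on $\overline{M}$, the operation $\ad_{V}$ may destroy the continuity of a kernel in its second variable. We correct it, for operators on $L^{2}$, by setting
$$
\delta_{V}T=\ad_{V}T-Tb_{V},\qquad\delta^{\alpha}=\delta_{V_{1}}\cdots\delta_{V_{k}}.
$$
By \eqref{adjoint}, $(\delta^{\alpha}T)^{\ast}=\delta^{\alpha}(T^{\ast})$. By induction on $k$,
\begin{equation}\label{triangular}
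\ad^{\alpha}T=\delta^{\alpha}T+\sum_{\alpha'}(\delta^{\alpha'}T)\,b_{\alpha,\alpha'},
\end{equation}
where $\alpha'$ runs over the proper subsequences of $\alpha$ and the $b_{\alpha,\alpha'}$ are bounded functions independent of $T$.

\begin{lemma}\label{kernel}
Let $T_{t}=S_{t}\tilde{S}_{t}^{\ast}$, where $S_{t}$ and $\tilde{S}_{t}$ are smoothing. Then $\delta^{\alpha}T_{t}$ has a kernel $k_{t}$ such that, for every $\ell$, both $k_{t}$ and its transpose satisfy
\begin{equation}\label{kest}
|k_{t}(w,w')|\leq\frac{C_{\ell}\,t^{-N}}{(1+\dist(w,w')/t)^{\ell}},\qquad|k_{t}(w,w')-k_{t}(\tilde{w},w')|\leq Ct^{-N}\Big(\frac{\dist(w,\tilde{w})}{t}\Big)^{\varepsilon}.
\end{equation}
The kernels $\sum_{j=0}^{J}k_{2^{-j}}$ are standard, uniformly in $J$.
\end{lemma}
\begin{proof}
By \eqref{adjoint} we have $\delta_{V}(S\tilde{S}^{\ast})=(\delta_{V}S)\tilde{S}^{\ast}+S(\ad_{V}\tilde{S})^{\ast}$, which is a sum of two operators of the same type. So we may assume that $\alpha$ is empty.

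Write $S_{t}u(w)=\int s_{w}u\,d\mu$ with $s_{w}\in L^{2}$. The H\"older bound for $S_{t}$ gives $\|s_{w}-s_{\tilde{w}}\|_{L^{2}}\leq Ct^{-N/2}(\dist(w,\tilde{w})/t)^{\varepsilon}$. The bounds for $\ad_{\chi}^{\ell}S_{t}$ with $\chi=\dist(w,\cdot)/t$, evaluated at $w$, give
$$
\|(1+\dist(w,\cdot)/t)^{\ell}s_{w}\|_{L^{2}}\leq C_{\ell}\,t^{-N/2}.
$$
The same holds for $\tilde{S}_{t}$. Since $k_{t}(w,w')=\langle s_{w},\tilde{s}_{w'}\rangle$, the Cauchy-Schwarz inequality gives \eqref{kest}.

For $2\dist(w,\tilde{w})\leq\dist(w,w')$, the geometric mean of the two bounds in \eqref{kest} shows that
$$
|k_{t}(w,w')-k_{t}(\tilde{w},w')|\leq Ct^{-N}(\dist(w,\tilde{w})/t)^{\varepsilon/2}(1+\dist(w,w')/t)^{-N-1}.
$$
Summation over $t=2^{-j}$ gives the standard estimates with $\epsilon=\varepsilon/2$.
\end{proof}

{\bf Proof of Theorem \ref{abstract}.} Let $f$ range over a bounded subset of $\mathcal{S}^{0}$. All bounds below are uniform in $f$.

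{\em Step 1 (Dyadic decomposition).} Put $t_{j}=2^{-j}$. A dyadic partition of unity gives $f(\lambda)=\sum_{j\geq0}f_{j}(t_{j}^{2}\lambda)$, where the $f_{j}$ are supported in $[0,4]$ and bounded in $C^{\infty}([0,\infty))$. Likewise $(1+\lambda)^{-\sigma}f(\lambda)=\sum_{j}t_{j}^{2\sigma}f_{\sigma,j}(t_{j}^{2}\lambda)$, with functions $f_{\sigma,j}$ of the same kind. For any such function $\psi$ we can write
$$
\psi(t^{2}L)=R_{t}^{N+2}h(R_{t})(R_{t}^{N})^{\ast},\qquad h(\vartheta)=\vartheta^{-2N-2}\psi(\vartheta^{-1}-1)\ \text{ for }\vartheta\in(0,1].
$$
The functions $h$ vanish for $\vartheta<1/5$, so they extend to a bounded subset of $C_{c}^{\infty}(\R)$. By Lemma \ref{tame}, Lemma \ref{kernel} applies to $\psi(t^{2}L)$, to $tW_{1}\psi(t^{2}L)$ and to $t^{2}W_{1}W_{2}\psi(t^{2}L)$.

By \eqref{triangular} and \eqref{kest}, $\ad^{\alpha}f_{\sigma,j}(t_{j}^{2}L)$ maps $L^{p}$ to $C(\overline{M})$ with norm $O(t_{j}^{-N/p})$. If $2\sigma>N/p$, we multiply by $t_{j}^{2\sigma}$ and sum. This proves (ii).

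{\em Step 2 (The operators $f(L)$).} Put $T_{j}=f_{j}(t_{j}^{2}L)$ and $T^{J}=\sum_{j\leq J}T_{j}$. By Lemma \ref{kernel}, the operators $\delta^{\alpha}T^{J}$ have uniformly standard kernels. We show, by induction on the length of $\alpha$, that they are uniformly bounded on $L^{2}$. For empty $\alpha$ this follows from the spectral theorem.

Let $\alpha$ be nonempty. Since $L1=0$, the function $T_{j}1$ is constant, and hence $(\ad^{\alpha}T_{j})1=0$. By \eqref{triangular},
$$
(\delta^{\alpha}T^{J})1=-\sum_{\alpha'}(\delta^{\alpha'}T^{J})(b_{\alpha,\alpha'}).
$$
This is bounded in $\mathrm{BMO}$ by the induction hypothesis. The same holds for $(\delta^{\alpha}T^{J})^{\ast}1$, because taking the adjoint only replaces $f$ by $\overline{f}$.

Now let $\phi$ be supported in $B_{\rho}$, with $\|\phi\|_{\infty}+\rho^{\epsilon}[\phi]_{\epsilon}\leq1$ for some $\epsilon\in(0,1]$. By \eqref{triangular}, the kernel of $\ad^{\alpha}T_{j}$ satisfies the first bound in \eqref{kest}. We use $(\ad^{\alpha}T_{j})1=0$ if $t_{j}\leq\rho$, and the support of $\phi$ otherwise. This gives
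$$
\|(\ad^{\alpha}T_{j})\phi\|_{\infty}\leq C\min\{(t_{j}/\rho)^{\epsilon},(\rho/t_{j})^{N}\}.
$$
Summing over $j$, we see that $\ad^{\alpha}T^{J}$ has the weak boundedness property uniformly in $J$. By \eqref{triangular} and the induction hypothesis, so does $\delta^{\alpha}T^{J}$. The $T(1)$ theorem completes the induction.

It follows that $\delta^{\alpha}T^{J}$, and therefore $\ad^{\alpha}T^{J}$, is bounded on $L^{2}(\mathsf{v}\mu)$ uniformly in $J$. Since $T^{J}\to f(L)$ strongly on $L^{2}$, we have $\langle(\ad^{\alpha}T^{J})u,v\rangle\to\langle(\ad^{\alpha}f(L))u,v\rangle$ for $u,v\in C_{c}^{\infty}(M)$. So the bound passes to $f(L)$.

{\em Step 3 (Derivatives of the resolvent).} Take $f=1$ in Step 2. Then
$$
W_{1}W_{2}R_{1}T^{J}=\sum_{j\leq J}t_{j}^{2}W_{1}W_{2}f_{1,j}(t_{j}^{2}L).
$$
By Step 1, the operators $\delta^{\alpha}(W_{1}W_{2}R_{1}T^{J})$ have uniformly standard kernels. They are uniformly bounded on $L^{2}$ by the Leibniz rule, Lemma \ref{tame} (iii) and Step 2. We obtain the weighted bounds and let $J\to\infty$ as before. The operator $W_{1}R_{1}$ is treated in the same way. \hfill$\Box$

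\section{Cone operators and weighted Sobolev spaces on edge manifolds}

Let $\mathbb{F}$ be an edge manifold, $M=\cF^{\circ}$ and $\varrho=1$. Let $\cW$ be the Lie algebra of the real $b$-vector fields on $\cF$ whose restriction to $\partial\cF$ projects to a vector field on $\cV$. Finitely many elements of $\cW$ generate all $b$-vector fields over $C^{\infty}(\cF)$. Moreover, $\cW$ contains the fields tangent to the fibres of $\partial\cF$. In the product case it contains the vector fields on $\cV$ and the $b$-vector fields on $\cB$.

Fix a smooth $\eta:\R\to[0,1]$ with $\eta=1$ on $(-\infty,1]$ and $\eta=0$ on $[2,\infty)$. For large $k$ put
$$
\eta_{k}=\eta(-k^{-1}\log x)\in C_{c}^{\infty},\qquad\Omega_{k}=\{k\leq-\log x\leq2k\}.
$$

\begin{lemma}\label{geometry}
The manifold $(M,\mathfrak{e})$ is admissible and $\cW$ satisfies \eqref{lie}. If $\nu\geq2$, then $C_{c}^{\infty}$ is dense in $H^{1}$, so that $\cD(L)=\{u\in H^{1}\,|\,\De u\in L^{2}\}$.
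\end{lemma}
\begin{proof}
Near the boundary, $\mathfrak{e}$ is locally comparable to a metric $dz^{2}+dx^{2}+x^{2}\mathfrak{h}_{0}$ on $\R^{n}\times(0,\infty)\times\cY_{0}$, where $\cY_{0}$ is a component of $\cY$. It suffices to check \eqref{adm} in this model, which is invariant under translations in $z$ and homogeneous under dilations of $(z,x)$.

Consider a ball of radius $\rho$ with centre $(z_{0},x_{0},y_{0})$. If $x_{0}\geq C\rho$ with $C$ large, the ball is uniformly bi-Lipschitz equivalent to a Euclidean ball. Otherwise it contains a ball of this first kind with comparable radius. It is also contained in a box $\{|z-z_{0}|<C'\rho,\ x<C'\rho\}$ of diameter $O(\rho)$. This gives the volume bounds. The unit box is connected, and it is a finite union of open sets that are bi-Lipschitz equivalent to bounded convex subsets of $\R^{N}$. Hence it supports a Poincar\'e inequality, and \eqref{adm} follows by scaling.

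If $\nu=1$, then $\mathfrak{e}$ is a smooth metric on $\cF$ and $C^{\infty}(\cF)$ is dense in $H^{1}$. If $\nu\geq2$, then $\|d\eta_{k}\|_{L^{2}}^{2}=O(1/k)$. So $\eta_{k}u\to u$ in $H^{1}$ for bounded $u\in H^{1}$, and truncation and mollification show that $C_{c}^{\infty}$ is dense.

Locally, an element of $\cW$ has the form $V=c\cdot\partial_{z}+a\,x\partial_{x}+b\cdot\partial_{y}$, with smooth coefficients and $\partial_{y}c=O(x)$. It is complete on $M$ and has bounded length. The forms
$$
\mathsf{L}_{V}dz=dc,\qquad\mathsf{L}_{V}dx=a\,dx+x\,da,\qquad\mathsf{L}_{V}(x\,dy)=a\,x\,dy+x\,db
$$
are combinations of $dz,dx,x\,dy$ with coefficients smooth up to $x=0$. This gives \eqref{lie}.
\end{proof}

From now on, $X_{\gamma}$ denotes any of the spaces $\cH_{p,b}^{s,\gamma}(\mathbb{F})$, $\cH_{p,e}^{s,\gamma}(\mathbb{F})$ or, in the product case, $X_{\gamma}^{r,s}$. The corresponding space of order zero is denoted by $E_{\gamma}$. We use the following standard facts; see \cite[Section 3]{Ro}, \cite[Section 5.6]{HNVW} and, for Sobolev spaces on manifolds of bounded geometry, \cite[Chapter 7]{Tr}.

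The spaces $X_{\gamma}$ are UMD, have Pisier's property $(\alpha)$, contain $C_{c}^{\infty}$ as a dense subspace and admit $C^{\infty}(\cF)$ as multipliers. The dual with respect to the $L^{2}$ pairing is obtained by replacing $(p,q,r,s,\gamma)$ by $(p',q',-r,-s,-\gamma)$. The scales are stable under complex interpolation in the orders and in the weight. If $Z$ is a UMD space, then $H_{q}^{r+k}(\mathbb{V};Z)$ consists of the elements whose derivatives of order at most $k$ lie in $H_{q}^{r}(\mathbb{V};Z)$. Smooth operator valued functions on $\cV$ act boundedly between the corresponding $H_{q}^{r}$ spaces.

Let $\cA$ be the space of smooth functions on $M$ that stay bounded under any number of $b$-vector fields. Then
\begin{equation}\label{cutoff}
\eta_{k}v\to v\ \text{ in }L^{2}\text{ and in }X_{\gamma},\qquad v\in\cA,\ \gamma<\nu/2.
\end{equation}
Moreover, if a sequence $\psi_{k}$ is bounded in $\cA$ and $\psi_{k}$ is supported in $\Omega_{k}$, then
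\begin{equation}\label{shell}
\|x^{\gamma-\frac{\nu}{2}}\psi_{k}\|_{X_{\gamma}}=O(k^{1/p}),\quad\gamma\in\R.
\end{equation}
Both statements are immediate for nonnegative integer orders, and the other orders follow by embedding. They hold equally on $\cB$, with the analogous space $\cA(\cB)$.

\begin{proposition}\label{bounded}
If $|\gamma|<\nu/2$, then the operators $T$ of Theorem \ref{abstract} {\em (i)} extend from $C_{c}^{\infty}$ to bounded operators on $X_{\gamma}$, uniformly for $f$ in bounded subsets of $\mathcal{S}^{0}$.
\end{proposition}
\begin{proof}
Let $\mathfrak{C}(X)$ be the set of operators $T$ such that every $\ad^{\alpha}T$ is bounded on $X$.

{\em Order zero.} For $\vartheta>-\nu$, the mean of $x^{\vartheta}$ over a ball of radius $\rho\leq1$ centred at height $x_{0}$ is comparable to $\max\{\rho,x_{0}\}^{\vartheta}$. Hence $x^{\vartheta}$ is an $A_{p}$ weight if $-\nu<\vartheta<\nu(p-1)$, both on $\cF$ and on $\cB$. For the weight in \eqref{weight}, this condition is exactly $|\gamma|<\nu/2$.

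It follows that the Hardy-Littlewood maximal operator $\mathcal{M}$ is bounded on $E_{\gamma}$ and on its dual. In the product case with $q\neq p$, we dominate $\mathcal{M}$ by the composition of the maximal operators of the two factors, and we use the Fefferman-Stein inequality on $\mathbb{V}$.

We now use the construction of Rubio de Francia \cite{RdF}. Let $C_{0}$ be twice a bound for $\mathcal{M}$ on both spaces. For nonzero $u,v\in C_{c}^{\infty}$ put $\tilde{u}=\sum_{j\geq0}C_{0}^{-j}\mathcal{M}^{j}|u|$, and define $\tilde{v}$ in the same way. These are $A_{1}$ weights with constants at most $C_{0}$. So $\mathsf{v}=\tilde{v}/\tilde{u}$ is an $A_{2}$ weight with constant at most $C_{0}^{2}$. Lemma \ref{geometry} and Theorem \ref{abstract} give
$$
|\langle(\ad^{\alpha}T)u,v\rangle|\leq C\|u\|_{L^{2}(\mathsf{v}\mu)}\|v\|_{L^{2}(\mathsf{v}^{-1}\mu)}\leq C\int\tilde{u}\tilde{v}\,d\mu\leq C\|u\|_{E_{\gamma}}\|v\|_{E_{\gamma}^{\ast}}.
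$$
Thus $T\in\mathfrak{C}(E_{\gamma})$.

{\em Other orders.} We use three rules. First, let $\tilde{X}$ be obtained from $X$ by requiring up to $k$ derivatives along finitely many fields of $\cW$ to lie in $X$. Then $\mathfrak{C}(X)\subset\mathfrak{C}(\tilde{X})$, by repeated use of $VT=TV+\ad_{V}T$ on $C_{c}^{\infty}$. Second, $T\in\mathfrak{C}(X)$ if and only if $T^{\ast}\in\mathfrak{C}(X^{\ast})$, because $V^{\ast}=-V-b_{V}$ and $b_{V}\in C^{\infty}(\cF)$. Third, membership in $\mathfrak{C}$ passes to interpolation spaces.

The first rule gives all $s\in\mathbb{N}$. Applied to $T^{\ast}$ and combined with the second, it gives the negative integers. The third gives all $s\in\R$. In the product case we have now treated $X_{\gamma}^{0,s}$, and we repeat the three steps in the parameter $r$, using the vector fields on $\cV$.
\end{proof}

We turn to a single cone. Let $\mathfrak{g}$ be a metric on $\cB^{\circ}$ whose matrix in the coframe $dx,x\,dy$ is smooth up to $x=0$ and equals that of $dx^{2}+x^{2}\mathfrak{h}$ there. Let $J\in C^{\infty}(\cB)$ be positive, and constant on the boundary. The operator $A=J^{-1}\mathrm{div}_{\mathfrak{g}}(J\nabla_{\mathfrak{g}}\,\cdot)$ annihilates constants. Near the boundary,
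$$
A=x^{-2}\big((x\partial_{x})^{2}+(\nu-2)x\partial_{x}+\Delta_{\mathfrak{h}}\big)+x^{-1}A_{1},
$$
where $A_{1}$ is a second order {\em $b$-operator}, that is, a sum of products of at most two $b$-vector fields with smooth coefficients.

The {\em indicial roots} are the numbers $\beta$ for which $-\beta(\beta+\nu-2)$ is an eigenvalue of $\Delta_{\mathfrak{h}}$. For $\nu=1$ they are $0$ and $1$. For $\nu\geq2$, define $\gamma_{1}$ and $\cG$ by \eqref{good} with the single metric $\mathfrak{h}$. Then the least positive root is $\beta_{1}=\gamma_{1}+2-\nu/2$, and the negative roots are at most $2-\nu$. In this case
\begin{equation}\label{window}
\gamma\in\cG\iff\gamma+2-\frac{\nu}{2}\in\big(2-\nu,\min\{\beta_{1},2\}\big)\setminus\{0\}.
\end{equation}

We need two facts from the theory of elliptic cone operators, see \cite{Le}, \cite{Me} and \cite{SS0}. First, $1-A:\cH_{p}^{s+2,\gamma+2}\to\cH_{p}^{s,\gamma}$ is Fredholm if $\gamma+2-\nu/2$ is not an indicial root. Second, suppose that $v$ lies in some Mellin-Sobolev space and that $(1-A)v$ vanishes near the boundary. Then at each boundary component $v$ has an asymptotic expansion in terms $c(y)x^{\beta}\log^{j}x$, which may be differentiated termwise. Let $A_{F}$ be the self-adjoint realization of $A$ given by the form on $H^{1}(\cB^{\circ})$.

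\begin{lemma}\label{cone}
If $\gamma\in\cG$, $s\in\R$ and $p\in(1,\infty)$, then $1-A:\cK_{p}^{s,\gamma}\to\cH_{p}^{s,\gamma}$ is an isomorphism. Its inverse agrees with $(1-A_{F})^{-1}$ on $\cA(\cB)$.
\end{lemma}
\begin{proof}
Let $v$ lie in some Mellin-Sobolev space and satisfy $(1-A)v\in C_{c}^{\infty}(\cB^{\circ})$. We claim that $v\in\cK_{p}^{s,\gamma}$ if and only if $v\in\cD(A_{F})$.

If $\nu=1$, then $v$ is smooth up to the boundary and $1<\gamma+3/2<2$. Both conditions then say that $\partial_{x}v=0$ at the boundary.

Let $\nu\geq2$. As in Lemma \ref{geometry}, $v\in\cD(A_{F})$ if and only if $v\in H^{1}$. At each boundary component, the leading part of the expansion of $v$ is annihilated by $(x\partial_{x})^{2}+(\nu-2)x\partial_{x}+\Delta_{\mathfrak{h}}$. Suppose that at some component it is $x^{\beta}\phi(y)$ with a negative root $\beta$, or that $\nu=2$ and it is $c\log x+c'$ with $c\neq0$. Then $v\notin H^{1}$, and $v\notin\cK_{p}^{s,\gamma}$ by \eqref{window}.

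Otherwise, at each component there is a constant $c$ such that the expansion of $v-c$ has only positive exponents. Since $(1-A)(v-c)=-c$ there, its leading exponent is either an indicial root or at least $2$. So $v-c=O(x^{\beta})$, together with all $b$-derivatives, for every $\beta<\min\{\beta_{1},2\}$. Hence $v\in H^{1}\cap\cK_{p}^{s,\gamma}$, and the claim follows.

The claim shows that $1-A$ is injective on $\cK_{p}^{s,\gamma}$, that its range contains $C_{c}^{\infty}(\cB^{\circ})$, and that the two inverses agree on this space. The range is closed by the Fredholm property, so it is all of $\cH_{p}^{s,\gamma}$. The agreement on $\cA(\cB)$ follows from \eqref{cutoff}.
\end{proof}

\section{The edge Laplacian: calculus, domain and optimality}

{\bf Proof of Theorem \ref{main}.} {\em Step 1 (The calculus).} This step applies to every edge manifold and every space $X=X_{\gamma}$ with $|\gamma|<\nu/2$. By Proposition \ref{bounded}, the linear map $\mathcal{S}^{0}\ni f\mapsto f(L)\in\mathcal{L}(X)$ is bounded on bounded sets. Since $\mathcal{S}^{0}$ is a Fr\'echet space, the map is continuous. This gives $C$ and $K$.

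For $\lambda\notin(-\infty,0]$, let $R(\lambda)\in\mathcal{L}(X)$ be the extension of $(\lambda+L)^{-1}$. Theorem \ref{abstract} (ii), with $\sigma=1$ and $p=N$, gives
\begin{equation}\label{conormal}
(\lambda+L)^{-1}\in\mathcal{L}(L^{N},C(\overline{\mathbb{F}})),\qquad(\lambda+L)^{-1}C_{c}^{\infty}\subset\cA.
\end{equation}
By \eqref{cutoff}, $R(\lambda)=(\lambda+L)^{-1}$ on $\cA$. So the resolvent identity holds on $C_{c}^{\infty}$, and hence on $X$. By density, $(\lambda-\De)R(\lambda)u=u$ in the sense of distributions for all $u\in X$. In particular $R(\lambda)$ is injective. Also, $R(\lambda)(\lambda-\De)=I$ on $C_{c}^{\infty}$. Thus $R(\lambda)=(\lambda-\uD)^{-1}$ for a closed realization $\uD$.

Let $c>0$ and $\theta\in[0,\pi)$. The functions $(1+|\zeta|)(\cdot+c+\zeta)^{-1}$, $|\arg\zeta|\leq\theta$, form a bounded subset of $\mathcal{S}^{0}$. Hence $c-\uD$ is invertible and sectorial of angle $\theta$.

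Let $F$ be bounded and holomorphic on $|\arg\lambda|<\pi-\theta$, with polynomial decay at $0$ and $\infty$. On $C_{c}^{\infty}$, the Dunford integrals for $F(c-\uD)$ and $F(c+L)$ coincide. Cauchy's estimates give $|F(c+\cdot)|_{K}\leq C\sup|F|$. Therefore $c-\uD\in\cH^{\infty}(\theta)$ for every $\theta$. On a space with property $(\alpha)$, a bounded $H^{\infty}$-calculus is $R$-bounded on every larger sector \cite[Theorem 5.3]{KaW}. So $c-\uD\in\mathcal{RH}^{\infty}(\theta)\cap\mathcal{R}(\theta)$ for every $\theta$. On a UMD space, $R$-sectoriality of angle greater than $\pi/2$ implies maximal regularity \cite[Theorem 4.2]{We}. This proves (i).

{\em Step 2 (Regularity of the resolvent).} Apply Proposition \ref{bounded} to $W_{1}(1+L)^{-1}$ and $W_{1}W_{2}(1+L)^{-1}$, with vector fields $W_{i}$ on $\cV$. This shows that $R(1):X_{\gamma}^{r,s}\to X_{\gamma}^{r+2,s}$ is bounded. So $QR(1)$ is bounded on $X$, and by \eqref{split} so is $\Dg R(1)$.

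By Lemma \ref{cone}, the operators $1-\Delta_{\mathfrak{g}(z)}:\cK_{p}^{s,\gamma_{0}}\to\cH_{p}^{s,\gamma_{0}}$ form a smooth family of isomorphisms. Their inverses are therefore smooth in $z$, and they define a bounded operator
$$
G:X_{\gamma_{0}}^{r,s}\to H_{q}^{r}(\mathbb{V};\cK_{p}^{s,\gamma_{0}}).
$$
Let $\phi\in C_{c}^{\infty}$ and $u=R(1)\phi\in\cA\cap\cD(L)$. Then $(1-\Dg)u=\phi+Qu\in\cA$. For almost every $z$, the function $u(z)$ belongs to the domain of the form realization of $\Delta_{\mathfrak{g}(z)}$. For $\nu\geq2$ this holds because $u(z)\in H^{1}$. For $\nu=1$ it holds because $u$ is smooth up to the boundary and satisfies the Neumann condition.

Lemma \ref{cone} now gives $u=G(\phi+Qu)$. By density, $R(1)$ maps $X$ boundedly to $H_{q}^{r}(\mathbb{V};\cK_{p}^{s,\gamma_{0}})$. This proves the inclusion ``$\subset$'' in \eqref{domain}.

{\em Step 3 (The reverse inclusion).} The space
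$$
\mathcal{T}=C^{\infty}(\cV)\otimes\big(C_{c}^{\infty}(\cB^{\circ})+\C_{\omega}\big)
$$
is dense in $\cD_{\gamma_{0}}^{r,s}$. Indeed, mollification in $z$ shows that $C^{\infty}(\cV;\cK_{p}^{s,\gamma_{0}})$ is dense. This space embeds continuously in $\cD_{\gamma_{0}}^{r,s}$, and $\mathcal{T}$ is dense in it.

We have $\mathcal{T}\subset\cD(L)$ and $(1+L)\mathcal{T}\subset\cA$. So $u=R(1)(1-\De)u$ holds on $\mathcal{T}$, and by continuity on $\cD_{\gamma_{0}}^{r,s}$, where $R(1)$ acts on $X_{\gamma_{0}}^{r,s}$. If $u$ belongs to the right-hand side of \eqref{domain}, then $u\in\cD_{\gamma_{0}}^{r,s}$ and $(1-\De)u\in X$. Hence $u\in R(1)X=\cD(\uD)$.

Finally, if $\gamma\in\cG$ we take $\gamma_{0}=\gamma$, and the condition $\Dg u\in X$ is then automatic. \hfill$\Box$

\medskip

{\bf Proof of Theorem \ref{sharp}.} Resolvent sets are open, and bijectivity of a bounded operator is an open condition. In both parts it therefore suffices to consider $\lambda\notin(-\infty,0]$. Steps 1 and 2 apply to every edge manifold and to all the scales $X_{\gamma}$.

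{\em Step 1 (Solutions need not vanish at the edge).} Let $\psi_{k}$ be bounded in $\cA$ and supported in $\Omega_{k}$. By \eqref{shell} in the dual space, which has weight $-\nu/2$ and exponent $p'$,
\begin{equation}\label{flux}
|\langle u,k^{-1}x^{-\nu}\psi_{k}\rangle|\leq Ck^{-1/p}\|u\|_{X_{\nu/2}}\to0,\qquad u\in X_{\nu/2}.
\end{equation}
Choose $\phi_{0}\in C_{c}^{\infty}$ close to the constant $\lambda$ in $L^{N}$. Since $(\lambda+L)^{-1}\lambda=1$, we get from \eqref{conormal} that $u_{0}=(\lambda+L)^{-1}\phi_{0}$ satisfies $\mathrm{Re}\,u_{0}\geq1/2$. For $\psi_{k}=\eta_{k}(1-\eta_{k})$, the pairing of $u_{0}$ with $k^{-1}x^{-\nu}\psi_{k}$ then stays away from zero. Hence
\begin{equation}\label{notin}
(\lambda+L)^{-1}\phi_{0}\notin X_{\gamma}\quad\text{for all }\gamma\geq\nu/2.
\end{equation}

{\em Step 2 (Proof of {\em (i)}).} The adjoint of a closed realization is a closed realization in the dual space. So we may assume that $\gamma\geq\nu/2$. It suffices to show that $(\lambda-\De)u=\phi_{0}$ has no distributional solution $u\in X_{\gamma}$.

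Suppose that $u$ is such a solution. Let $\phi\in C_{c}^{\infty}$ and $v=(\overline{\lambda}+L)^{-1}\phi\in\cA$. Since $x^{2}\De$ is a $b$-operator and $\nu\geq2$, we have $[\De,\eta_{k}]v=k^{-1}x^{-\nu}\psi_{k}$ with $\psi_{k}$ as in \eqref{flux}. Testing the equation with $\eta_{k}v\in C_{c}^{\infty}$ gives
$$
\langle\phi_{0},\eta_{k}v\rangle=\langle u,\eta_{k}\phi\rangle-\langle u,[\De,\eta_{k}]v\rangle.
$$
In the limit we obtain $\langle\phi_{0},v\rangle=\langle u,\phi\rangle$. So $u=(\lambda+L)^{-1}\phi_{0}$, which contradicts \eqref{notin}.

{\em Step 3 (Indicial weights).} Suppose that $\beta=\gamma+2-\nu/2$ is an indicial root of $\Delta_{\mathfrak{g}(z_{0})}$ for some $z_{0}$, with eigenfunction $\phi(y)$. We show that the estimate
\begin{equation}\label{apriori}
\|u\|_{H_{q}^{r}(\mathbb{V};\cK_{p}^{s,\gamma})}\leq C\big(\|\De u\|_{X_{\gamma}^{r,s}}+\|u\|_{X_{\gamma}^{r,s}}\big),\quad u\in C_{c}^{\infty},
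\end{equation}
fails. Put $v_{k}=k^{-1/p}x^{\beta}\phi\,\eta_{k}(1-\eta_{k})$. By \eqref{shell}, this sequence is bounded in $\cK_{p}^{s,\gamma}$, while $v_{k}$ and $\Delta_{\mathfrak{g}(z_{0})}v_{k}$ tend to zero in $\cH_{p}^{s,\gamma}$. The functions $k^{-1/p'}x^{-\beta-\nu}\phi\,\eta_{k}(1-\eta_{k})$ are bounded in the dual of $\cH_{p}^{s+2,\gamma+2}$, which is a closed subspace of $\cK_{p}^{s,\gamma}$. Pairing with them shows that $\|v_{k}\|_{\cK_{p}^{s,\gamma}}\geq c>0$.

For a Banach space $Z$, and uniformly for $F$ in a bounded subset of $C_{c}^{\infty}(\R^{n};Z)$, we have
$$
\xi^{-r}\|e^{i\xi z_{1}}F\|_{H_{q}^{r}(\R^{n};Z)}=\|F\|_{L^{q}(\R^{n};Z)}+O(1/\xi),\quad\xi\to\infty.
$$
Indeed, the symbol $\xi^{-r}(1+|\zeta+\xi e_{1}|^{2})^{r/2}-1$ and its $\zeta$-derivatives are bounded by $1/\xi$ times polynomials in $\zeta$.

Insert $u=e^{i\xi z_{1}}\varphi(z)v_{k}$ in \eqref{apriori}, where $\varphi\neq0$ is smooth and supported near $z_{0}$ in a fixed chart. For fixed $\xi$, both $u$ and $Qu$ tend to zero in $X_{\gamma}^{r,s}$ as $k\to\infty$. Letting first $k\to\infty$ and then $\xi\to\infty$, we get
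$$
c\|\varphi\|_{L^{q}}\leq C\|\varphi\|_{L^{q}}\sup_{z\in\mathrm{supp}\,\varphi}\|\Delta_{\mathfrak{g}(z)}-\Delta_{\mathfrak{g}(z_{0})}\|_{\mathcal{L}(\cK_{p}^{s,\gamma},\cH_{p}^{s,\gamma})},
$$
with $c$ and $C$ independent of $\varphi$. This is false when the support of $\varphi$ is small.

{\em Step 4 (Proof of {\em (ii)}).} Suppose that $\lambda-\De:\cD_{\gamma}^{r,s}\to X_{\gamma}^{r,s}$ is bijective. Then \eqref{apriori} holds, and $\De$ with this domain is a closed realization with nonempty resolvent set. We must show that $\gamma\in\cG$.

Let $\nu=1$. Step 3 excludes $\gamma=-1/2$. If $\gamma<-1/2$, then $C^{\infty}(\cF)\subset\cD_{\gamma}^{r,s}$. The smooth solution of $(\lambda-\De)u=0$ with boundary value $1$ then contradicts injectivity. If $\gamma\geq1/2$, then $\cD_{\gamma}^{r,s}\subset\cD_{0}^{r,s}$. By Theorem \ref{main}, the preimage of $\phi_{0}$ is then $(\lambda+L)^{-1}\phi_{0}$, which contradicts \eqref{notin}. So $\gamma\in(-1/2,1/2)=\cG$.

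Let $\nu\geq2$. Part (i) gives $|\gamma|<\nu/2$, and Step 3 excludes $\gamma=(\nu-4)/2$ and $\gamma=\gamma_{1}$. Suppose that $\gamma>\gamma_{1}$. By \eqref{domain}, $\cD_{\gamma}^{r,s}\subset\cD(\uD)$. Since $\lambda-\De$ is bijective on both spaces, they are equal. Thus
$$
R(1):X_{\gamma'}^{r,s}\to H_{q}^{r}(\mathbb{V};\cK_{p}^{s,\gamma'})
$$
is bounded for $\gamma'=\gamma$. By Theorem \ref{main}, it is also bounded for $(\nu-4)/2<\gamma'<\gamma_{1}$. For all $\gamma'>(\nu-4)/2$ the sum that defines $\cK_{p}^{s,\gamma'}$ is direct, so interpolation gives boundedness for $\gamma'=\gamma_{1}$. This is \eqref{apriori} at the weight $\gamma_{1}$, which contradicts Step 3. \hfill$\Box$

\medskip

{\bf Proof of Theorem \ref{general}.} Part (i) was shown in Step 1 of the proof of Theorem \ref{main} and in Steps 1 and 2 of the proof of Theorem \ref{sharp}. Since $\cW$ generates the $b$-vector fields, Proposition \ref{bounded} shows that $R(1):\cH_{p,b}^{k,\gamma}\to\cH_{p,b}^{k+2,\gamma}$ is bounded. This is the first claim of (ii).

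Let $\mathfrak{e}$ be standard, and work over a trivializing chart $U\supset\mathrm{supp}\,\varphi_{j}$. Write the dual metric in the frame $\partial_{z},\partial_{x},x^{-1}\partial_{y}$. Its $(x,y)$ block is dual to a cone metric $\mathfrak{g}(z)$ with cross section $\mathfrak{h}(z,0)$. The volume is $J\,dz\,\vol_{\mathfrak{g}(z)}$, where $J$ is smooth and positive and depends only on $z$ at $x=0$. The mixed block is $O(x)$. So this block and the $z$ block involve only $b$-vector fields, whose formal adjoints are again $b$-operators. Consequently
\begin{equation}\label{localsplit}
\De=A(z)+Q,\qquad A(z)=J^{-1}\mathrm{div}_{\mathfrak{g}(z)}(J\nabla_{\mathfrak{g}(z)}\,\cdot),
\end{equation}
where $Q$ is now a second order $b$-operator. Extend $\mathfrak{g}(z)$ and $J$, smoothly in $z$, from a neighbourhood of $\mathrm{supp}\,\omega$ to $\cB=[0,3]\times\cY$, with the same data at the second end. Then Lemma \ref{cone} applies to each $A(z)$.

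Let $\phi\in C_{c}^{\infty}$ and $u=R(1)\phi$. As in Step 2 of the proof of Theorem \ref{main},
$$
\varphi_{j}\omega u=(1-A(z))^{-1}\varphi_{j}\big(\omega\phi+\omega Qu-[A(z),\omega]u\big).
$$
The coefficients of the commutator vanish near $x=0$. So the function to which the inverse is applied has norm at most $C\|\phi\|_{X}$ in $\cH_{p,b}^{k,\gamma}$. Locally this space equals $\bigcap_{r=0}^{k}H_{p}^{r}(\R^{n};\cH_{p}^{k-r,\gamma})$. By Lemma \ref{cone} and density, every element of $\cD(\uD)$ satisfies the stated conditions.

Conversely, let $u$ satisfy them, and write $u=(1-\omega)u+\sum_{j}\varphi_{j}\omega u$. The first term is a limit of test functions in the graph norm. By mollification in $z$, each $\varphi_{j}\omega u$ is a limit of functions in $C_{c}^{\infty}(U)\otimes(C_{c}^{\infty}(\cB^{\circ})+\C_{\omega})$ that are supported in the collar. The convergence takes place in $\cH_{p,b}^{k+2,\gamma_{0}}$ and in $\bigcap_{r}H_{p}^{r}(\R^{n};\cK_{p}^{k-r,\gamma_{0}})$. By \eqref{localsplit}, these functions lie in $\cD(L)$, and their Laplacians lie in $\cA$ and converge in $\cH_{p,b}^{k,\gamma_{0}}$. Hence $u=R(1)(1-\De)u\in\cD(\uD)$. The last assertion also follows from \eqref{localsplit}. \hfill$\Box$

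\section{Application: Global solutions of the porous medium equation}

{\bf Proof of Theorem \ref{pmethm}.} Put $Y=(X_{1},X_{0})_{1/d,d}$. For $v=u^{m}$, problem \eqref{pme} becomes
\begin{equation}\label{quasi}
v'-a(v)\De v=a(v)f(v^{1/m},t),\qquad v(0)=u_{0}^{m},\qquad a(v)=mv^{1-1/m}.
\end{equation}

{\em Step 1 (Short time existence).} Choose $\sigma$ with $N/(2p)<\sigma<1-1/d$. By Theorem \ref{abstract} (ii),
$$
Y\hookrightarrow\cD((1-\uD)^{\sigma})\hookrightarrow C(\overline{\mathbb{F}}).
$$
So the positive functions form an open subset of the real part of $Y$. On this set, $v\mapsto a(v)\uD\in\mathcal{L}(X_{1},X_{0})$ and the right-hand side of \eqref{quasi} are locally Lipschitz.

Since $p\geq2$, we have $X_{1}=\{v\in\cD(L)\cap L^{p}\,|\,Lv\in L^{p}\}$. Let $b\in C(\overline{\mathbb{F}})$ be positive. Then $bL$ is the operator of Theorem \ref{abstract} with $\varrho=1/b$ and $\cW=\{0\}$, and its part in $L^{p}$ has domain $X_{1}$. We repeat the order zero part of Proposition \ref{bounded} and Step 1 of the proof of Theorem \ref{main}. This shows that $1-b\uD\in\cH^{\infty}(\theta)$ for every $\theta$. So $-b\uD$ has maximal $L^{d}$-regularity.

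The theorem of Cl\'ement and Li \cite[Theorem 2.1]{CL} requires exactly these Lipschitz properties and maximal regularity at the initial value. It gives a unique local solution of \eqref{quasi} in the stated class. This class embeds in $C([0,T];Y)$.

{\em Step 2 (Global existence).} Let $f=0$. We combine a H\"older estimate with maximal regularity, as is done for cones in \cite{RS}. Suppose that the maximal existence time $T^{\ast}$ is finite, and let $T<T^{\ast}$.

Since $\|dv\|_{L^{2}}^{2}=\langle Lv,v\rangle$ is integrable over $(0,T)$, we have $u\in L^{2}(0,T;H^{1})$ and $u'=-Lv\in L^{2}(0,T;(H^{1})^{\ast})$. Thus $u$ is a weak solution of
$$
u'=\mathrm{div}(mu^{m-1}\nabla u)
$$
on $\overline{\mathbb{F}}$. Testing with $(u-\max u_{0})_{+}$ and $(\min u_{0}-u)_{+}$ gives $\min u_{0}\leq u\leq\max u_{0}$. So the equation is uniformly parabolic on $(0,T^{\ast})$.

Under \eqref{adm}, bounded weak solutions of such equations satisfy a H\"older estimate on $[T^{\ast}/2,T^{\ast})\times\overline{\mathbb{F}}$, see \cite{St} and \cite{LS}. Hence $b=a(v)$ extends to a positive continuous function on $[0,T^{\ast}]\times\overline{\mathbb{F}}$.

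The map $t\mapsto-b(t)\uD\in\mathcal{L}(X_{1},X_{0})$ is then continuous on $[0,T^{\ast}]$, and each of its values has maximal regularity. By \cite[Theorem 2.5]{PSc}, the linear problem $w'=b(t)\uD w$, $w(0)=u_{0}^{m}$, has a unique solution in the maximal regularity class on $(0,T)$ for each $T\leq T^{\ast}$. This solution equals $v$ on $[0,T^{\ast})$. So $v(t)$ converges in $Y$ to a positive function as $t\to T^{\ast}$. By Step 1 the solution continues beyond $T^{\ast}$, which is a contradiction.

{\em Step 3 (H\"older data).} Let $v_{0}=u_{0}^{m}$ be H\"older continuous with exponent $\beta\in(0,1)$. Take the decomposition $1=\sum_{j}f_{j}(t_{j}^{2}\lambda)$ from the proof of Theorem \ref{abstract}, and put $w_{j}=f_{j}(t_{j}^{2}L)v_{0}$. For $j\geq1$, the operators $f_{j}(t_{j}^{2}L)$ and $t_{j}^{2}Lf_{j}(t_{j}^{2}L)$ annihilate constants. So \eqref{kest} gives
$$
\|w_{j}\|_{\infty}+t_{j}^{2}\|Lw_{j}\|_{\infty}\leq Ct_{j}^{\beta}.
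$$
Hence $v_{0}=\sum_{j}w_{j}\in(X_{0},X_{1})_{\beta/2,\infty}$ for every $p$. This space embeds in $Y$ if $2-2/d<\beta$. We choose such a $d>1$, and then $p$ so large that $N/p+2/d<2$. \hfill$\Box$

\end{document}
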